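\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Global embeddings of smooth affine schemes over rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
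\subjclass[2020]{14R10, 11G45, 14C25, 13C10}
\keywords{Embedding dimension, double points, ideal class group, class field theory}

\begin{abstract}
Let $X$ be a smooth affine scheme of relative dimension $d\ge 3$ over the
ring of integers $\cO_K$ of a number field, with non-empty fibers and
geometrically connected generic fiber. Under a topological hypothesis on
the boundary of $X(\C)$, we prove that $X$ embeds in $\A^{2d+1}_{\cO_K}$ if
and only if its closed fibers do not have too many points and a double
point class, lying in a quotient of the class group of $K$, vanishes. In
particular, over $\Z$ the Whitney bound $2d+1$ holds as soon as point counts
allow it. This bound is optimal, and the double point class can be non-zero.
\end{abstract}
\maketitle

Let $X=\Spec A$ be a smooth affine scheme of relative dimension $d$ over the
ring of integers $R$ of a number field $K$. How many elements are needed to
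generate the $R$-algebra $A$? Over an infinite field $2d+1$ elements suffice,
by the algebraic Whitney theorem of Holme, Kaliman and Srinivas
(\cite{Ho}, \cite{Ka}, \cite{Sr}). Over a finite field one must also compare
numbers of closed points; see Nguyen \cite{Ng} for projective varieties.
We study whether the same bound $2d+1$ is valid over $R$.

The results known to us over $R$ concern algebras which are finite as
modules. They are due to Pleasants \cite{Pl}, to Lenstra and
Kravchenko--Mazur--Petrenko \cite{KMP}, and to First--Reichstein \cite{FR}.
Their local-global principles require one more generator than the generic
fiber does. With this extra generator, the bad choices have codimension at
least $2$ and can be sieved out. Without it they form a hypersurface, and one
has to make its equation take a unit value. For finite algebras this includes
the problem of power integral bases. For our scheme $X$, a general map
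$X\to\A^{2d+1}_R$ has finitely many double points, spread over various
primes, and all of them must be removed at the same time.
\medskip

Two conditions are necessary for a closed immersion $X\to \A^{2d+1}_R$ to exist:
\begin{enumerate}[{\rm (a)}]
\item for every maximal ideal $\p$ of $R$ and every $r\ge1$, the fiber $X_\p$
has at most as many closed points of degree $r$ as $\A^{2d+1}_{k(\p)}$;
\item the \emph{double point class} $w(X)$ vanishes. This is an element of a
quotient $G_X$ of the class group $\Cl(K)$, see \S\ref{class}.
\end{enumerate}
For the converse we fix an embedding $\Kb\subset\C$ and make one assumption on $X_{\Kb}$.
\begin{enumerate}
\item[(B)] There is a smooth projective compactification $X^c$ of $X_{\Kb}$,
whose boundary is a normal crossings divisor with smooth components $D_i$, such that
$\bigoplus_i H_1(D_i(\C),\Z)\to H_1(X^c(\C),\Z)$ is surjective.
\end{enumerate}
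This holds if $X^c(\C)$ is simply connected. By the Lefschetz theorem, it also
holds if $d\ge2$ and some $D_i$ is ample.

\begin{theorem}[See Theorem \ref{main}]
Suppose that $d\ge3$, that $X\to\Spec R$ is surjective, and that $X_K$ is
geometrically connected and satisfies {\rm (B)}. Then $X$ admits a closed
immersion into $\A^{2d+1}_R$ if and only if {\rm (a)} and {\rm (b)} hold.
\end{theorem}

\begin{corollary}[See Corollary \ref{cor}]
Under the same hypotheses, if $R=\Z$, the ring $A$ is generated by $2d+1$
elements if and only if {\rm (a)} holds.
\end{corollary}

In \S\ref{examples} we show that $2d+1$ cannot be lowered over $\Z$, and that
over $\Q(\sqrt{-47})$ Condition (b) does not follow from (a). We do not decide
the cases $d\le2$, nor whether (B) can be dropped.
\medskip

For the proof we choose $2d-1$ functions whose double locus is an affine
arithmetic surface $W$ (\S\ref{general}). The last two functions exist if a
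certain invertible sheaf on $W$ is generated by two sections. Class field
theory shows that this can only be prevented by abelian covers of $W$ which
split at infinity (\S\ref{cycles}). We arrange that all such covers come from
the Hilbert class field of $K$, and they then measure $w(X)$.

Double point cycles are classical over a field (\cite{Fu}, \S9.3).
Zero-cycles were used to obstruct affine embeddings by Bloch, Murthy and
Szpiro \cite{BMS}; see \cite{ZC} for their role in the uniqueness problem
over a field.
\medskip

\noindent{\bf Settings} Throughout, $S=\Spec R$, and $X=\Spec A$ is smooth and
surjective over $S$, of relative dimension $d\ge2$, with $X_K$ geometrically
connected. We put $N=2d+1$. The completions at $\p$ are $R_\p$ and $K_\p$.
A point of an affine $S$-scheme with values in a non-archimedean local field
is \emph{at infinity} if it is not integral. Cohomology with coefficients in
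$\Q/\Z$ is \'etale cohomology.

\section{Subschemes of length two}

Let $H=\Hilb^2(X/S)$. It is smooth over $S$ of relative dimension $2d$. The
non-reduced subschemes form a closed subset $E$, the projectivized tangent
bundle of $X/S$. Let $\pi:\Xi\to H$ be the universal subscheme. Restriction of
functions to $\Xi$ gives an $R$-linear map
$$\delta:A\to H^0(H,\LL),\qquad \LL:=\pi_*\cO_\Xi/\cO_H,$$
whose image generates the invertible sheaf $\LL$. The scheme of ordered pairs
$(x,y)$ of distinct points is an \'etale double cover of $H\setminus E$, on
which $\delta f$ becomes $f(x)-f(y)$.

\begin{definition}
The \emph{double locus} of $\varphi=(f_1,\dots,f_k):X\to\A^k_S$ is the zero
scheme $W(\varphi)\subseteq H$ of $\delta f_1,\dots,\delta f_k$.
\end{definition}

Thus $W(\varphi)=\Hilb^2(X/\A^k_S)$, and $\delta:A\to H^0(W(\varphi),\LL)$ is
linear over $\cO(\A^k_S)$. Suppose that $\varphi$ is finite. Then $W(\varphi)$
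is proper over $\A^k_S$, and $\varphi$ is a closed immersion exactly when
$W(\varphi)=\emptyset$.

\begin{lemma}\label{delta}
\begin{enumerate}[{\rm (1)}]
\item Let $\xi\in H$. Unless the subscheme $\xi$ lies over closed points of
$X$, the subgroup $\{f\mid\delta f(\xi)=0\}$ has infinite index in $A$.
\item Let $k$ be a perfect field over $R$, and let $I$ be the ideal of a finite
reduced subscheme $Z\subset X_k$. If $\xi\in(H\setminus E)_k$ lies over $Z$,
the sections $\delta f$, $f\in I$, generate $\mathfrak m_\xi\LL_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This subgroup is a subring. If it has finite index, it contains an ideal
$J$ of $A$ of finite index. The image of $J$ in the two-dimensional algebra
$\cO(\Xi_\xi)$ spans an ideal contained in the scalars. So this image is zero,
and $\xi$ lies over $V(J)$.

(2) Work with ordered pairs, and choose $a$ such that $a(x)-a(y)$ is a unit at
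the given point. The identity
$$(af)(x)-(af)(y)=a(x)\bigl(f(x)-f(y)\bigr)+f(y)\bigl(a(x)-a(y)\bigr)$$
shows that our sections generate locally the ideal of $Z\times Z$, which is reduced.
\end{proof}

We will combine (1) with \emph{Neumann's lemma} \cite{Ne}: if a group is
covered by $n$ cosets of subgroups, one of these subgroups has index at most $n$.

\section{Double point class of a smooth affine scheme}\label{class}

\begin{definition}
Let $\Gamma_X\subseteq\Cl(K)$ be generated by the classes of
$\p^{f(L/K_\p)}$, where $L$ runs through the finite extensions of the fields
$K_\p$ such that $X$ has a point at infinity over an extension of $L$ of degree
at most $2$. Here $f(L/K_\p)$ is the residue degree. Put $G_X=\Cl(K)/\Gamma_X$.
\end{definition}

For such an $L$, some element of $(H\setminus E)(L)$ consists of two points at
infinity: take a conjugate pair, or two nearby $L$-points. The \emph{norm} of
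a closed point $x$ above $\p$ is $\Nm x=\p^{[k(x):k(\p)]}$.

\begin{lemma}
If $\varphi$ is finite, the norm induces a map $\CH_0(W(\varphi))\to G_X$.
\end{lemma}

\begin{proof}
Let $C\subseteq W(\varphi)$ be an integral curve, and $v$ a non-archimedean
place of the global field $k(C)$ with no center on $C$. Let $\p$ be the prime
below $v$. The norm of the complete divisor of an element of $k(C)^*$ is a
principal ideal. So it is enough to show that $\p^{[k(v):k(\p)]}\in\Gamma_X$.

As $W(\varphi)$ is proper over $\A^k_S$, some $f_i$ has a pole at $v$. Hence $X$
has a point $x$ at infinity over an extension of $k(C)_v$ of degree at most
$2$. This settles the case where $C$ is horizontal.

If $C$ is vertical, then $x\in X(k'((t)))$ with $[k':k(v)]\le2$. Let
$L\subseteq L'$ be the unramified extensions of $K_\p$ with residue fields
$k(v)\subseteq k'$. The Laurent series over $\cO_{L'}$ which converge on some
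annulus $\rho<|t|<1$ form a henselian discrete valuation ring with residue
field $k'((t))$ (\cite{Ke}, \S15.1). By smoothness $x$ lifts to this ring.
Substitute $t=\varpi^{1/n}$, with $\varpi$ a uniformizer of $K_\p$. For large $n$
the series converge, and a coordinate which has a pole at $x$ takes a value of
absolute value $>1$. So $X$ has a point at infinity over $L'(\varpi^{1/n})$,
and the field $L(\varpi^{1/n})$ gives the required element of $\Gamma_X$.
\end{proof}

Let $\varphi=(f_1,\dots,f_k)$ be finite, with $k\le N=\dim H$. Intersect $[H]$
with the pseudo-divisors $\delta f_1,\dots,\delta f_k$ and with
$c_1(\LL)^{N-k}$ (\cite{Fu}, Chapter 2 and \S20.1). This gives a class in
$\CH_0(W(\varphi))$. Denote its norm by $w(\varphi)\in G_X$. By the projection
formula and the commutativity of these products,
\begin{equation}\label{sub}
w(\varphi')=w(\varphi)\quad\text{for every sub-tuple $\varphi'$ of $\varphi$ which is still a finite morphism.}
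\end{equation}

\begin{proposition}\label{necessary}
There exist finite morphisms $\varphi:X\to\A^{d+1}_S$, and $w(X):=w(\varphi)$ is
the same for all of them. If $X$ embeds in $\A^N_S$, then $w(X)=0$.
\end{proposition}

\begin{proof}
An ideal of height $\ge2$ in a polynomial ring over $R$ contains a monic
polynomial after a change of variables (Suslin, see \cite{Lam}, III.3). Apply
this repeatedly to a closed immersion $F:X\to\A^n_S$. After an automorphism of
$\A^n_S$, the first $d+1$ coordinates of $F$ define a finite morphism $\varphi$.
If $n=N$, then $w(\varphi)=w(F)=0$ because $W(F)$ is empty.

It remains to compare two finite morphisms $\varphi=(f_0,\dots,f_d)$ and
$\varphi'=(f'_0,\dots,f'_d)$. Let $\overline X$ be the closure of $X$ in
$\PP^{d+1}\times\PP^{d+1}\times\PP^n$ under $(\varphi,\varphi',F)$, and
$\partial=\overline X\setminus X$. The three hyperplanes at infinity pull back
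to Cartier divisors $D,D',D''$, each with support $\partial$, and their sum is
ample. A section of an effective Cartier divisor with support $\partial$
defines a function on $X$. If several such sections have no common zero on
$\partial$, they define a proper, hence finite, morphism on $X$.

The $f_i$ are sections of $\cO(D)$, and they map $\partial$ to $\PP^d_S$. Pick a
closed point on each component of $\partial$. There is a form $Q$ of large
degree $m$ in $f_0,\dots,f_d$, with no term in $f_0^m$, which vanishes at
exactly those chosen points where $f_0\ne0$. Replacing $f_0$ by $f_0^m+Q$ keeps
$\varphi$ finite, and does not change $w(\varphi)$ by \eqref{sub}. So we can
suppose that $f_0$, and likewise $f_0'$, vanishes on no component of $\partial$.

Now $\partial\cap V(f_0f_0')$ has dimension at most $d-1$. Choose sections
$h=(h_1,\dots,h_d)$ of multiples of $D+D'+D''$ with no common zero on it. Then
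$$\varphi\subset(\varphi,h)\supset(f_0,h)\subset(f_0,f_0',h)\supset(f_0',h)
\subset(\varphi',h)\supset\varphi'$$
is a chain of finite morphisms with at most $N$ components. We conclude by \eqref{sub}.
\end{proof}

\section{Functions in general position}\label{general}

We use the following form of Ekedahl's sieve.

\begin{lemma}\label{sieve}
Let $V$ be a free $R$-module of finite rank, and $\mathcal B$ a constructible
subset of the associated affine space over $S$, with $\mathcal B_K$ of
codimension $\ge2$. Let $\Sigma$ be a finite set of primes such that
$V/\p V\not\subseteq\mathcal B$ for all $\p\notin\Sigma$. Fix a congruence class
in $V$ with modulus supported in $\Sigma$, a non-empty open cone in
$V\otimes_\Z\mathbb R$, and a thin subset of $V\otimes K$. Then some $f$ in the
class and in the cone lies outside the thin set and satisfies
$(f\bmod\p)\notin\mathcal B$ for all $\p\notin\Sigma$.
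\end{lemma}

\begin{proof}
The local densities are positive and equal to $1-O(|k(\p)|^{-2})$. The upper
density of the $f$ which reduce into $\mathcal B$ at some prime of norm $>z$
tends to $0$ as $z\to\infty$ (\cite{Ek}; \cite{KMP}, \S\S3--4). So the local
conditions define a set of positive lower density. A thin set has density zero
(\cite{Se}, Chapter 13).
\end{proof}

A \emph{local datum} is a non-empty open subset
$\Omega\subseteq(H\setminus E)(L)$, where either $L$ is a real completion of
$K$, or $L$ is finite over some $K_\p$ and $\Omega$ consists of pairs of points
at infinity.

\begin{proposition}\label{position}
Suppose that $d\ge3$ and that {\rm (a)} holds. Fix finitely many local data, at
most one for each real place. There exists $\varphi=(f_1,\dots,f_{2d-1})$, with
$(f_1,\dots,f_{d+1})$ finite, such that $W=W(\varphi)$ has the following properties.
\begin{enumerate}[{\rm (1)}]
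\item $W$ is affine, integral, flat over $S$ and of dimension $2$. The curve
$W_K$ is smooth and geometrically connected, and every closed fiber of $W$ has
a smooth point.
\item The locus $T\subset\A^{2d-1}_S$ where the fiber of $\varphi$ has length
$\ge3$ is a finite set of closed points. There are $u,v\in A$ such that
$\delta u,\delta v$ have no common zero on $W$ above $T$.
\item $W$ meets each of the local data.
\item Every Galois-invariant class in $H^1(W_{\Kb},\Q/\Z)$ is the restriction
of a Galois-invariant class in $H^1(H_{\Kb},\Q/\Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step (0), coordinates.} Embed $X$ in $\A^n_S$ with coordinates
$x_1,\dots,x_n$, and let $\partial$ be the boundary of its closure in $\PP^n_S$.
For a $\p$-adic point $x$, put $|x|=\max_i|x_i(x)|$. Let $Z_\p$ be a finite set
of closed points at infinity of $X_{K_\p}$. There is a homogeneous polynomial
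$h$ over $R$, of some degree $e>0$, which does not vanish at their
specializations in $\partial$. Then $|h(x)|=|x|^e>1$ on $Z_\p$. The image of
\begin{equation}\label{onto}
A\otimes R_\p\to\cO(Z_\p)
\end{equation}
is open and stable under multiplication by $h$, so \eqref{onto} is surjective.

Choose an element in each non-archimedean local datum. By \eqref{onto} and
approximation, we can add to the $x_i$ a function whose absolute values at the
two points of each chosen pair are equal and very large. After shrinking the
local data, we then have
\begin{equation}\label{bal}
|x|=|y|\quad\text{for all pairs $\{x,y\}$ in the non-archimedean local data.}
\end{equation}
We keep these coordinates. Let $V_M$ be the module of polynomials of degree
$\le M$ in them.
\medskip

We construct $f_j\in V_{M_j}$ by induction, so that
$\varphi_j=(f_1,\dots,f_j)$ and $W_j=W(\varphi_j)$ satisfy the conditions below.
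Here $Y_j$ is the scheme of ordered triples of distinct points in a fiber of
$\varphi_j$. A negative dimension means the empty set.
\begin{enumerate}[{\rm (i)}]
\item For all $s\in S$, we have $\dim W_{j,s}\le2d-j$ and
$\dim(W_j\cap E)_s\le2d-1-j$, and $W_{j,s}$ has a smooth point.
\item If $j\ge d+1$, then $\dim Y_{j,s}\le\max(3d+1-2j,0)$ for all $s\in S$.
\item If $j\le d+1$, the common zeros on $\partial$ of the sections $f_i$ of
$\cO(M_i)$, $i\le j$, have dimension $\le d-j$.
\item $W_{j,K}$ is smooth and geometrically connected, and
$\dim\Hilb^3(X_K/\A^j_K)\le3d-2j$. If $j\le2d-2$, the map
$H_1(W_j(\C),\Z)\to H_1(H(\C),\Z)$ is bijective.
\item For every finite reduced set $Z$ of closed points of $X$, one can complete
$\varphi_j$ to a map $X\to\A^N_S$ which is a closed immersion on $Z$.
\item $W_j$ meets each of the local data.
\end{enumerate}
These hold for $j=0$, where (v) is Condition (a). By (iii), $\varphi_{d+1}$ is
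finite. Then $Y_{d+1}\to W_{d+1}$ is quasi-finite, so (ii) follows from (i)
when $j=d+1$.

Suppose $\varphi_j$ constructed, with $j\le2d-2$, and put $m=2d-j\ge2$. We look
for $f=f_{j+1}$. Say that $f$ is \emph{good at} $s$ if $(\varphi_j,f)$ satisfies
(i) at $s$, and also (ii) at $s$ in case $j\ge d+1$.
\medskip

{\bf Step (1), small residue fields.} A fiber of $\varphi_j$ of dimension
$c\ge1$ over a closed point gives a subset of dimension $2c$ in some $W_{j,s}$.
So these fibers have dimension at most $m/2\le m-1$. They form a bounded
family, hence each contains $O(q^{m-1})$ closed points with residue field of
order $q$, with a uniform constant. On the other hand, if $q$ is a power of
$|k(\p)|$, then $\A^m_{k(\p)}$ has at least $q^m/(2\log_2q)$ such points. Fix
$q_0$ such that the second number is the larger one for $q>q_0$.

Let $Z$ be the finite set of closed points of $X$ with residue field of order
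$\le q_0$. Complete $\varphi_j$ on $Z$ by (v), and require $f$ to agree on $Z$ with
the $(j+1)$-th coordinate of this completion. Then $(\varphi_j,f)$ satisfies (v).
Indeed $m$ coordinates remain. On any finite set of points outside $Z$, they
can be chosen so as to generate the residue fields and to separate the points
of each fiber of $\varphi_j$. The images of these points differ from those of
$Z$ because their residue fields are larger.
\medskip

{\bf Step (2), one closed fiber.} \emph{For each $\p$, there is an $f$ good at
$\p$ with the required values on $Z\cap X_\p$. If $j\le d$, there is an $M_0$
such that every coset of the image of $V_{M_0}$ in $A$ contains such an $f$.}

The components of $W_{j,\p}$ and of $(W_j\cap E)_\p$ have dimensions $m$ and
$m-1$. The two inequalities in (i) hold if $\delta f$ is non-zero at their
generic points. A component lying over closed points of $X$ is the projective
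space of $\ker(d\varphi_j)_x$ for one closed point $x$. For it we prescribe a
value of $df_x$ which is non-zero on this kernel.

Next choose a smooth closed point $\xi\in W_{j,\p}\setminus E$ whose support
avoids $Z$ and these points $x$. This is possible because the excluded subsets
have dimension $\le m-1$. By Lemma~\ref{delta}(2), we can prescribe $f$ to first
order on the support of $\xi$ so that $\xi$ is a smooth point of
$W_{j,\p}\cap V(\delta f)$.

All these prescriptions define a coset of an ideal $J$ of finite index in $A$.
Each remaining generic point excludes a subgroup of infinite index, by
Lemma~\ref{delta}(1). Take $M_0$ such that $V_{M_0}$ maps onto $A/J$, and such that
the indices of these subgroups in $V_{M_0}\cap J$ exceed their number. Neumann's
lemma then proves the assertion for $j\le d$.

Now let $j\ge d+1$ and $B=\cO(\A^j_S)$. We argue as in the theory of basic
elements \cite{EE}. On $Y=Y_{j,\p}$ consider the $B$-linear map
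$$\delta'f=\bigl(f(x)-f(y),\,f(x)-f(z)\bigr),$$
whose image generates $\cO_Y^2$. We need $\dim V(\delta'f)\le c:=\max(\dim Y-2,0)$.
As $\varphi_j$ is finite, a non-closed point of $Y$ lies over a prime $\q$ of
$B$ with $B/\q$ infinite. A non-trivial linear condition on $\delta'f$ at such
a point therefore defines a subgroup of infinite index in $A$.

By Neumann's lemma, we can suppose that $\delta'f$ is generically non-zero on
the components of $Y$ of positive dimension. We can also find $g\in J$ such that
$\delta'f\wedge\delta'g$ is generically non-zero on them, and such that $\delta'g$ is
generically non-zero on the components of $V(\delta'f)$ of positive dimension.
Then $\dim V(\delta'f,\delta'g)\le c$.

Replace $f$ by $f+bg$ with $b\in B$. The zeros of $\delta'(f+bg)$ lie in
$\Delta=V(\delta'f\wedge\delta'g)$. Its vanishing on a component of $\Delta$ of
dimension $>c$ confines $b$ to at most one coset of a non-maximal prime of $B$.
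The same is true of the vanishing of $\delta(f+bg)$ at one of the remaining
generic points considered above. Neumann's lemma in $B$ gives a suitable $b$.
\medskip

{\bf Step (3), the generic fiber.} Let $M\ge3$. Then $V_M\otimes\Kb$ maps onto
the functions on any subscheme of length $\le4$. So $\delta V_M$ defines an
injective morphism $\iota$ from $H_{\Kb}$ to a projective space.

\emph{The $f\in V_M\otimes\Kb$ which are not good have codimension $\ge2$.}
The vanishing of $\delta f$ on a given curve, or of $\delta'f$ at a given point,
imposes at least two linear conditions. This deals with the dimension bounds;
for (ii), note that $\dim Y_{j,K}\le3d-2j$. Now let $W^\circ\subseteq W_{j,\Kb}$ be
a dense open subset on which $\iota$ is an immersion. A hyperplane which misses
$\iota(W^\circ)$ contains one of the finitely many $(m-1)$-dimensional components
of its boundary. This is again a condition of codimension $\ge2$. Finally, the
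pairs $(\xi,f)$ such that $\delta f$ vanishes to second order at $\xi\in W^\circ$
form a variety of dimension $\operatorname{rank}V_M-1$. If $W^\circ\cap V(\delta f)$
is non-empty and nowhere smooth, the fiber of this variety over $f$ has
dimension $\ge1$. So these $f$ also have codimension $\ge2$.

\emph{A general $f$ satisfies} (iv). Smoothness is Bertini's theorem. On
$\Hilb^3$, the function $f$ defines a general section of a globally generated
bundle of rank $2$. The rest is the Lefschetz theorem of \cite{GM}, II.1.2: for
a quasi-finite map from a smooth connected complex variety of dimension $m$ to
a projective space, the inclusion of the preimage of a general hyperplane is
bijective on $\pi_i$ for $i<m-1$.
\medskip

{\bf Step (4), the local data.} Goodness is a constructible condition. So for
almost all $\p$, some element of $V_3$ is good at $\p$. Choose a point $P$ of
$W_j$ in each local datum, and let $Z_\p\subset X_{K_\p}$ be the union of the
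supports of the $\p$-adic ones. If $j\le d$, choose also a closed point on each
component of the zero set in (iii). Let $\Sigma$ be a finite set containing the
exceptional primes, the primes below $Z$, and the primes below all chosen points.
It does not depend on $M$.

We claim that for suitable arbitrarily large $M$ there is an $f^0\in V_M$ which
is good at the primes of $\Sigma$, has the required values on $Z$, and, if
$j\le d$, does not vanish at the chosen points of $\partial$. We claim moreover
that for each $\p\in\Sigma$ there is
$$f_\p\in f^0+\p V_M\otimes R_\p\quad\text{with}\quad\delta f_\p(P)=0
\text{ for all the $\p$-adic points $P$.}$$
If $j\ge d+1$, take $f^0$ from Step (2) and the Chinese remainder theorem. By
\eqref{onto}, we can take $f_\p=0$ on $Z_\p$ when $M$ is large.

If $j\le d$, take $h$ of degree $e$ as in Step (0), for all the $Z_\p$ at once,
and not vanishing at the chosen points of $\partial$. For large $r$ and $M=er$,
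Step (2) gives a suitable $f^0\in h^r+V_{M_0}$, with $M_0$ independent of $r$.
Fix $r_0$ such that $V_{er_0}\otimes R_\p$ has open image in $\cO(Z_\p)$ and
$|h(x)|^{r_0}\in|K_\p^*|$ for all $\p\in\Sigma$ and $x\in Z_\p$. Let $\gamma(x)$ be
the power of a fixed uniformizer of $K_\p$ with this absolute value. By
\eqref{bal}, $\gamma$ takes the same value at the two points of each $P$. Let
$r=r_0\,\nu!$ with $\nu\to\infty$. In $\cO(Z_\p)$, both $\gamma^{\nu!}/h^r$ and
$f^0/h^r$ tend to $1$. The image of $\p V_{er}\otimes R_\p$ contains $h^r$ times
a fixed open subgroup, since $V_{er}\supseteq h^{r-r_0}V_{er_0}$. So for large
$\nu$ we can take $f_\p=\gamma^{\nu!}$ on $Z_\p$. This proves the claim.

Add to $f_\p$ a small general element of $V_M\otimes K_\p$ vanishing on $Z_\p$.
By Lemma~\ref{delta}(2), for large $M$ the zeros $P$ of $\delta f_\p$ on $W_j$
become transversal. By the implicit function theorem, (vi) then holds at $\p$
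for all $f$ close to $f_\p$. At a real place, the same lemma shows that (vi)
holds on a non-empty open cone.

Apply Lemma~\ref{sieve} to the set $\mathcal B$ of elements which are not good.
We obtain an $f$ satisfying (i)--(vi). We are still free to avoid a thin set,
and to prescribe good residue classes at finitely many primes outside $\Sigma$.
\medskip

{\bf Step (5), the last function.} We use this freedom for $j=2d-2$ to obtain
(4). Let $F$ be the smooth surface $W_{2d-2,\C}$. A curve in $F$ not contained in
$E$ carries a non-constant $f_i$ and a non-zero $\delta x_k$. The sections
$\delta(f_i^\mu x_k)=f_i^\mu\delta x_k$, $0\le\mu\le3$, are independent on it. So
for large $M$ its image under $\iota$ has degree $\ge3$. Now the
Kronecker--Castelnuovo theorem (see \cite{MP}) says that an integral projective
surface whose reducible hyperplane sections have codimension $\le1$ is ruled by
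lines or is a projection of the Veronese surface. It is then covered by curves
of degree $\le2$. Hence all members of a general pencil in $\delta V_M$ are
irreducible on $F$.

Over a dense open subset $\mathcal V$ of $V_M\otimes K$, the curves
$W_f=W(\varphi_{2d-2},f)_K$ form the complement of a finite \'etale divisor in
a smooth proper family. Let $\Lambda=H_1(W_f(\C),\Z)$. Blow up the base points of
a general pencil. We get $F'\to\PP^1$ with irreducible fibers, and an
exceptional curve is a section. Let $C^\circ\subset\PP^1$ be the intersection with
$\mathcal V$ of an affine line defining the pencil. The first homology of $F'$
above $C^\circ$ is $\Lambda_{\pi_1(C^\circ)}\oplus H_1(C^\circ,\Z)$. To obtain
$H_1(F',\Z)$ one kills a meridian of each missing fiber. These meridians can be
taken in the section, and they generate the second summand. Therefore
$$\Lambda_{\pi_1(C^\circ)}\simeq H_1(F',\Z)=H_1(F,\Z)\simeq H_1(H(\C),\Z).$$
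So $H^1(H_{\Kb},\Q/\Z)$ maps isomorphically onto the characters of $\Lambda$
invariant under geometric monodromy.

Fix a good $f^*\in V_M\cap\mathcal V$. Choose $\q_1,\q_2\notin\Sigma$, of different
residue characteristics, at which $f^*$ is good and reduces into the locus
over which the compactified family spreads out. Impose
$f\equiv f^*\bmod\q_1\q_2$. For $\ell$ prime to $\q_i$, the characteristic
polynomial of a Frobenius at $\q_i$ on $\Lambda\otimes\Z_\ell$ has integer
coefficients and is independent of $\ell$ and $f$. By Weil's theorem, $1$ is not
a root. So the Galois-invariant classes in $H^1(W_{f,\Kb},\Q/\Z)$ are killed by an
integer $n_0\ge1$ independent of $f$. For $f$ outside a thin set, the Galois
image in $\operatorname{Aut}(\Lambda/n_0\Lambda)$ contains the geometric monodromy
group. This gives (4).
\medskip

{\bf Step (6), conclusion.} Property (3) is (vi). By (i), $W$ is a local complete
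intersection with one-dimensional fibers over $S$. So it is flat, and it is
integral by (iv). The fibers of $W\cap E$ over $S$ are finite. Hence the proper
morphism $W\to\A^{2d-1}_S$ is finite, and $\ker d\varphi$ has dimension $\le1$
everywhere. This proves (1).

The set $T$ is closed. It does not meet the generic fiber, by (iv) and
$3d-2(2d-1)<0$. A geometric fiber of $\varphi$ of length $\ge3$ above $\p$ gives
a point of $Y_{2d-1,\p}$ or of $(W\cap E)_\p$. Both sets are finite, as $d\ge3$.
So $T$ is finite. By (v), choose $u,v$ such that $(\varphi,u,v)$ is a closed
immersion on the reduced set $\varphi^{-1}(T)$. Without changing these values,
we can make $du$ injective on $\ker d\varphi$ at its points. This proves (2).
\end{proof}

\section{Zero-cycles on affine arithmetic surfaces}\label{cycles}

We need the class field theory of Bloch, Kato and Saito, in the form due to
Wiesend and Kerz--Schmidt \cite{KS}. Let $U$ be a connected regular separated
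scheme, flat and of finite type over $\Z$. A class in $H^1(U,\Q/\Z)$ defines a
homomorphism $Z_0(U)\to\Q/\Z$ through Frobenius elements. Conversely,
\emph{a homomorphism $Z_0(U)\to\Q/\Z$ arises in this way if its pull-back to the
normalization of every curve in $U$ does.} Indeed, it then extends to a
continuous map from Wiesend's class group of $U$ to the discrete group $\Q/\Z$.
By the main theorem of \cite{KS}, the open subgroups of that class group come
from $\pi_1^{\rm ab}(U)$.

The surface in the next proposition is not assumed to be normal.

\begin{proposition}\label{cft}
Let $W$ be an integral affine scheme of dimension $2$, flat and of finite type
over $S$, with $W_K$ smooth. Let $U$ be its smooth locus. For every homomorphism
$\chi:K_0(W)\to\Q/\Z$, the map $x\mapsto\chi([k(x)])$ on closed points of $U$ is
given by a class $\tilde\chi\in H^1(U,\Q/\Z)$. This class vanishes at all real
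points of $W$ and at all its $\p$-adic points at infinity.
\end{proposition}

\begin{proof}
Let $C\subset W$ be an integral closed curve and $x\in C\cap U$ a closed point.
Choose $a\in\cO(W)$ vanishing on $C$ and generating its ideal on an open
neighborhood $U_x\subseteq U$ of $x$. Let $C'=V(a)\setminus U_x$, and let
$\mathfrak f\subseteq\cO(C)$ be the ideal of the finite scheme $C\cap C'$.

Let $g\in k(C)^*$ be sufficiently close to $1$ at the places above $C\cap C'$.
Then $g=g_1/g_2$ with non-zero $g_i\in1+\mathfrak f$. Extend $g_i$ to a function
$b_i$ on $W$ equal to $1$ on $C'$. The scheme $V(a,b_i)$ lies in $U_x$ and is the
zero scheme of $g_i$ on $C$. Its class in $K_0(W)$ is zero by the Koszul complex.
Therefore $\chi$ kills the divisor of $g$.

So $\chi$ defines a ray class character of $k(C)$, with no condition at the
archimedean places or at the places without center on $C$. By classical class
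field theory, it comes from a class in $H^1(k(C),\Q/\Z)$ which is unramified
above $U_x$ and is trivial at all those places. By Chebotarev's theorem this
class does not depend on $x$. Hence it is unramified on the whole normalization
of $C\cap U$ and induces $\chi$ there. This gives $\tilde\chi$.

Let $P\in W(L)$ be a real point or a point at infinity. The value of $\tilde\chi$ is
locally constant on $W(L)$, so we can suppose $P$ algebraic over $K$. Then $P$
defines a horizontal curve $C$ and a place of $k(C)$ of the kind just
considered. So $\tilde\chi(P)=0$.
\end{proof}

\section{The embedding theorem}

\begin{lemma}\label{witness}
Suppose that {\rm (B)} holds, and let $\theta\in H^1(H_{\Kb},\Q/\Z)$ be non-zero.
There are a finite extension $L$ of some $K_\p$, a class $\theta_L\in H^1(H_L,\Q/\Z)$
inducing $\theta$, and two local data in $H(L)$ on which $\theta_L$ takes distinct
constant values in $H^1(L,\Q/\Z)$.
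\end{lemma}

\begin{proof}
The pull-back of $\theta$ to the ordered pairs of distinct points is non-zero,
because this double cover is ramified along $E$. It extends to $X\times X$ by
purity. By the K\"unneth formula and symmetry it equals $\psi(x)+\psi(y)$, with
$0\ne\psi\in H^1(X_{\Kb},\Q/\Z)$. Choose a number field over which $X^c$, the
$D_i$, the classes $\theta,\psi$ and this identity are defined. It is enough to
find a finite extension $L$ of one of its non-archimedean completions and
points $x,x'\in X(L)$ at infinity with $\psi(x)\ne\psi(x')$. We can then take
small neighborhoods of $\{x,y\}$ and $\{x',y\}$, for a third point $y$ at infinity.

As $X(\cO_L)$ is compact, points close to a $D_i(L)$ are at infinity. Suppose
that $\psi$ is ramified along some $D_i$. Take $L$ large and a general point of
$D_i(L)$, with local equation $t$ for $D_i$. Near this point, $\psi$ is a constant
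plus a non-zero multiple of a Kummer class of $t$. Two points where the
valuations of $t$ differ by $1$ will do.

Otherwise $\psi$ extends to $X^c$, and by (B) it is geometrically non-zero on some
$D_i$. By the Lang--Weil estimates and Hensel's lemma, it takes two values on
$D_i(L)$ for the completion $L$ at any large prime. Take $x,x'$ close to two such points.
\end{proof}

\begin{theorem}\label{main}
Suppose that $d\ge3$ and that {\rm (B)} holds. Then $X$ admits a closed immersion
into $\A^{2d+1}_S$ if and only if {\rm (a)} holds and $w(X)=0$ in $G_X$.
\end{theorem}

\begin{proof}
The necessity of (a) is clear, and that of $w(X)=0$ is
Proposition~\ref{necessary}. Suppose that both conditions hold.
\medskip

{\bf Step (1), choice of $W$.} As $H_K$ is smooth and geometrically connected, the
group of Galois-invariant classes in $H^1(H_{\Kb},\Q/\Z)$ is finite
(Katz--Lang \cite{KL}, Theorem 1). Take the following local data:
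\begin{itemize}
\item for each non-zero invariant class, the two data of Lemma~\ref{witness};
\item for each real place $v$, the set $(H\setminus E)(K_v)$, which contains the
pairs of complex conjugate points;
\item a local datum over each of finitely many fields $L$ whose classes
$\p^{f(L/K_\p)}$ generate $\Gamma_X$.
\end{itemize}
Let $\varphi,W,T,u,v$ be given by Proposition~\ref{position}, and let $U$ be the
smooth locus of $W$. By prime avoidance, there are two sections of $\LL|_W$ whose
common zero scheme $z$ is finite and contained in $U$. By \eqref{sub}, the class of
$\Nm[z]$ in $G_X$ is $w(\varphi)=w(X)$. So $\Nm[z]\in\Gamma_X$.
\medskip

{\bf Step (2), $[\cO_z]=0$ in $K_0(W)$.} Let $\chi:K_0(W)\to\Q/\Z$ be any
homomorphism, and let $\tilde\chi$ be as in Proposition~\ref{cft}. It vanishes at
the points of $W$ lying in the local data.

By Proposition~\ref{position}(4), the restriction of $\tilde\chi$ to $W_{\Kb}$
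comes from an invariant class $\theta$ on $H_{\Kb}$. Suppose that $\theta\ne0$. On
the geometrically connected curve $W_L$, the class $\tilde\chi-\theta_L$ is constant.
So $\tilde\chi$ takes different values on the two data attached to $\theta$, a
contradiction. Hence $\tilde\chi$ comes from a class $\chi_0\in H^1(K,\Q/\Z)$.

As $U\to S$ is smooth and surjective, $\chi_0$ is unramified at all primes. The real
data show that it is trivial at the real places. So it is a character of $\Cl(K)$.
The third family of data shows that it kills $\Gamma_X$. Therefore
$$\chi([\cO_z])=\chi_0(\Nm[z])=0.$$
As $\chi$ was arbitrary, $[\cO_z]=0$.
\medskip

{\bf Step (3), two generating sections.} The Koszul complex gives
$[\cO_z]=(1-[\LL^{-1}])^2$. So $\LL\oplus\LL^{-1}$ is stably free on $W$. By a
theorem of Vaserstein (\cite{VS}, \S18; see also \cite{MMR}), over a finitely
generated ring of dimension $e\ge2$ every stably free module of rank $\ge e$ is
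free. Hence $\LL|_W$ is generated by two sections $s,t$.
\medskip

{\bf Step (4), lifting the sections.} Let $B=\cO(\A^{2d-1}_S)$. Outside $T$ the fibers
of $\varphi$ have length $\le2$, so the finite morphism $W\to\Spec B$ is a closed
immersion there. As $\delta A$ generates $\LL$, the cokernel of the $B$-linear map
$\delta:A\to H^0(W,\LL)$ is supported on $T$. Let $J\subseteq B$ be an ideal which
kills it, with $V(J)=T$.

Both $(s,t)$ and $(\delta u,\delta v)$ generate $\LL/J\LL$, a free module of rank one
over the Artinian ring $\cO(W)/J\cO(W)$. So they differ modulo $J$ by a product of
elementary matrices. Lifting these matrices to $\cO(W)$, we can suppose that
$(s,t)\equiv(\delta u,\delta v)\bmod J$. Then $s=\delta u'$ and $t=\delta v'$ for
some $u',v'\in A$. The morphism $(\varphi,u',v'):X\to\A^{2d+1}_S$ is finite and its
double locus is empty. It is a closed immersion.
\end{proof}

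\begin{corollary}\label{cor}
Keep the hypotheses of Theorem~\ref{main}. Suppose that $K$ has class number one, or
that some smooth compactification of $X_K$ has a geometrically irreducible
boundary divisor. Then $A$ is generated by $2d+1$ elements over $R$ if and only if
{\rm (a)} holds.
\end{corollary}

\begin{proof}
In both cases $G_X=0$. In the second case this is because $X$ has a $K_\p$-point at
infinity for almost all $\p$, and these primes generate $\Cl(K)$.
\end{proof}

\section{Examples}\label{examples}

We use the Segre class argument of \cite{BMS}. If $X$ is embedded in an affine space
with normal bundle $\mathcal N$ of rank $r\ge2$, then $c(\mathcal N)=c(T_{X/S})^{-1}$.
By the self-intersection formula $c_r(\mathcal N)=0$, since $\CH^r(\A^n_S)=0$.
The same is true over $K$.

\begin{proposition}
For each $d\ge3$ there are schemes $X$ as in the Settings, satisfying {\rm (a)} and
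{\rm (B)}, such that respectively:
\begin{enumerate}[{\rm (1)}]
\item $R=\Z$, and the least number of generators of $A$ is $2d+1$;
\item $K=\Q(\sqrt{-47})$, and $X$ does not embed in $\A^{2d+1}_S$. In particular $w(X)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both examples have rational generic fiber, so (B) holds. For (a), note that the closed
points of $\PP^m$ inject into those of $\A^{m+1}$ with the same residue fields: scale
the first non-zero coordinate to $1$.
\medskip

(1) Let $F/\Q$ be cyclic of prime degree $\ell>2d$, and let $1=\alpha_0,\dots,\alpha_d$
be part of a basis of $\cO_F$. Let $X\subset\PP^d_\Z$ be the complement of the
hypersurface $N_{F/\Q}(\sum\alpha_ix_i)=0$. It has the section $(1:0:\dots:0)$, and it
embeds in $\A^{2d+1}_\Z$ by Corollary~\ref{cor}.

If the hypersurface has a point over a number field $k$, then $F\otimes k$ is not a
field, so $\ell$ divides $[k:\Q]$. The degree thus induces a map
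$\CH_0(X_\Q)\to\Z/\ell\Z$. It sends the term of degree $d$ in $c(T)^{-1}$ to
$(-1)^d\binom{2d}{d}\ne0$. So $X_\Q$ does not embed in $\A^{2d}_\Q$.
\medskip

(2) We have $\Cl(K)\simeq\Z/5\Z$. Let $\mathfrak a$ be a non-principal ideal and $F$
the Hilbert class field of $K$. As $\cO_F/R$ is projective of rank $4$, each of the
modules $\mathcal F=R^2$ and $\mathcal F=R^2\oplus\mathfrak a$ is isomorphic to a
direct summand of $\cO_F$ containing $1$. The form $N_{F/K}$ then defines an ample
divisor, containing no fiber, in the scheme $\PP(\mathcal F)$ of lines in $\mathcal F$.
Every closed point $x$ of this divisor has principal norm. Indeed, if the prime $\p$
below $x$ is not principal, it is inert in $F$. As $\cO_F\otimes k(x)$ is not a field,
$5$ then divides $[k(x):k(\p)]$.

Let $Y_0=\PP(\cO(-1)\oplus\mathfrak a)$, a projective bundle over $\PP^1_S$. It is a
closed subscheme of $\PP(R^2\oplus\mathfrak a)\times\PP^1$. Let
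$Y=Y_0\times(\PP^1)^{d-2}$, and let $X\subset Y$ be the complement of the pull-backs of
the above divisors from all factors. Then $X$ is affine, smooth and surjective over
$S$. The fibers of $Y$ are piecewise isomorphic to $(\PP^1)^d$, so (a) holds. By the
previous paragraph, the norm induces a map $\CH_0(X)\to\Cl(K)$.

Let $h_1,\dots,h_{d-1}$ be the hyperplane classes of the projective lines, with $h_1$
coming from the base of $Y_0$. Let $a=c_1(\mathfrak a)$ and $\tau=c_1(T_{Y_0/\PP^1})$.
Then $h_i^2=a^2=0$, $\tau^2=(h_1+a)^2=2h_1a$, and
$$c(T_{Y/S})^{-1}=(1-\tau+\tau^2-\tau^3)\prod_i(1-2h_i).$$
The term of degree $d+1$ is $\pm2^{d-1}a\tau h_1\cdots h_{d-1}$. As $\tau$ has degree $2$
on the fibers of $Y_0\to\PP^1_S$, its norm is $[\mathfrak a]^{\pm2^d}\ne1$. So $X$ has no
embedding of codimension $d+1$, and $w(X)\ne0$ by Theorem~\ref{main}.
\end{proof}

\end{document}
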